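\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gL}{\mathsf{L}}
\newcommand{\gI}{\mathsf{I}}
\newcommand{\gR}{\mathsf{R}}
\newcommand{\PiP}{\Pi_2^{\mathrm{P}}}

\title{Three-Way Automata on Unary Pictures: Deciding Universality and Inclusion by Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Three-Way Automata on Unary Pictures}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\emph{Three-way automata} read rectangular pictures with a head that never moves upwards. For nondeterministic three-way automata, universality, inclusion, and equivalence have been known to be undecidable since 1980, but the case of a one-letter alphabet has remained open. We show that in this case all three problems are decidable, and that they are $\PiP$-complete. The proof \emph{accelerates} the loops with which an automaton crosses the picture. It shows that whenever an inclusion fails, it fails on a picture whose dimensions have polynomially many bits. It also follows that disjointness, and all three problems for deterministic automata, are coNP-complete.
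\end{abstract}

\section{Introduction}
\label{sec:intro}

Finite automata on two-dimensional inputs, called \emph{pictures}, go back to Blum and Hewitt \cite{BH67}. If the head may move in all four directions, then its position stores two counters, and emptiness and universality are undecidable even over a one-letter alphabet \cite{BH67,KM04}. For \emph{three-way automata}, which cannot move upwards, emptiness is decidable \cite{IT80,Pet95}. However, universality, inclusion, and equivalence of nondeterministic three-way automata are undecidable over general alphabets \cite{IT80}. Over a one-letter alphabet, Kinber decided inclusion and equivalence of deterministic automata \cite{Kin85}. This leaves \emph{nondeterministic automata on unary pictures}, see the survey \cite{IT91} and the more recent studies \cite{SS21,Smi26}. To the best of our knowledge, none of the three problems was known to be decidable for them.

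A unary picture is just a pair of numbers, so such an automaton is a small counter program. A standard way to analyze counter programs is \emph{acceleration}, which replaces arbitrarily many iterations of a loop by a single step \cite{BFLS05,LS04}. It usually yields a formula of Presburger arithmetic. Here no such formula exists, because the loops that cross the picture can themselves be iterated.

\begin{example}
\label{ex:intro}
Consider an automaton that works in rounds on a picture with $h$ rows and $n$ columns. In each round, it walks diagonally from the left to the right border, which takes it down by $n$ rows. Then it walks back, and it may descend by one more row on the way. It accepts if it has used up all rows at the end of a round. So it accepts iff
\[
  h = i \cdot n + j \cdot (n+1) \qquad \text{for some } i,j \in \NN .
\]
For $n \geq 2$, the largest rejected height is $n^2-n-1$. Hence the set of accepted pairs $(h,n)$ is not definable in Presburger arithmetic.
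\end{example}

In this paper, we prove that universality, inclusion, and equivalence of nondeterministic three-way automata on unary pictures are decidable and $\PiP$-complete (Theorem~\ref{thm:main}). First, we show that every computation can be rearranged so that it stays near the borders, except for accelerated crossings and a single detour into the middle. This gives a graph of polynomial size whose edge weights are linear in the width. Second, we use this graph to show that a failed inclusion has a counterexample whose dimensions have polynomially many bits. The matching lower bound uses crossings whose slopes have prime denominators.

Sect.~\ref{sec:prelim} fixes the model, and Sect.~\ref{sec:accel} develops the acceleration. Sect.~\ref{sec:decide} contains the upper and lower bounds, and Sect.~\ref{sec:related} compares them with earlier work. Where the main text only gives a sketch, the complete proof is in the appendix.

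\section{Preliminaries}
\label{sec:prelim}

We write $[i,j]$ for the set of integers from $i$ to $j$.

\paragraph{Three-Way Automata.}
We identify the unary picture with $h \geq 1$ rows and $n \geq 1$ columns with the pair $(h,n)$. It is surrounded by a frame, so its cells are $[0,h+1] \times [0,n+1]$. A \emph{three-way automaton} $A$ has finitely many states and a head that starts on the cell $(1,1)$. Depending on the state and the scanned symbol, it nondeterministically changes its state and moves left, right, down, or not at all. It cannot leave the frame. It accepts if some computation reaches an accepting state, and $L(A)$ is the set of accepted pictures. For the upper bounds, we let the symbol on a frame cell reveal on which side or corner it lies. The lower bounds use only one frame symbol.

\emph{Universality} asks whether $A$ accepts all pictures. \emph{Inclusion}, \emph{equivalence}, and \emph{disjointness} ask whether $L(A) \subseteq L(B)$, $L(A) = L(B)$, and $L(A) \cap L(B) = \emptyset$, respectively. Automata are given by their transition tables.

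\paragraph{Strip Systems.}
Since the head never moves up, it suffices to count its downward moves.

\begin{definition}[Strip System]
A \emph{strip system} $S$ has a finite set $Q$ of states, an initial state $q_0$, a final state $q_f$, and transitions $(q,g,d,w,q')$ with $q,q' \in Q$, a \emph{guard} $g \in \{\gL,\gI,\gR\}$, an \emph{effect} $d \in \{-1,0,1\}$, and a \emph{weight} $w \in \{0,1\}$.

For a \emph{width} $N \geq 2$, a configuration is a pair $(q,x)$ with a \emph{position} $x \in [0,N]$. The positions $0$ and $N$ are the \emph{walls}. The transition above leads from $(q,x)$ to $(q',x+d)$ if $x+d \in [0,N]$ and the guard holds, where $\gL$ means $x=0$, $\gI$ means $0<x<N$, and $\gR$ means $x=N$. The weight of a run is the sum of the weights of its transitions. The set of weights of all runs from $(q_0,0)$ to $(q_f,0)$ is denoted by $W_S(N)$.
\end{definition}

\begin{lemma}[Translation]
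\label{lem:translate}
From a three-way automaton $A$, one can compute in polynomial time a strip system $S$ with $W_S(n+1) = \{h \geq 1 \mid (h,n) \in L(A)\}$ for all $n \geq 1$.
\end{lemma}

\begin{example}
\label{ex:strip}
The rounds of Example~\ref{ex:intro} correspond to the strip system with $q_0=q_f=q$ and the transitions
\begin{gather*}
 (q,\gL,1,1,q'), \qquad (q',\gI,1,1,q'), \qquad (q,\gI,-1,0,q),\\
 (q',\gR,-1,0,q), \qquad (q',\gR,-1,1,q).
\end{gather*}
Here $W_S(N) = \{iN+j(N+1) \mid i,j \in \NN\}$.
\end{example}

From now on, $s \geq 2$ is an upper bound on the number of states. A number is \emph{small} if it is at most $2^{s^{O(1)}}$, i.e., if it has polynomially many bits. All constants hidden in this notation are absolute.

\section{Accelerating Strip Systems}
\label{sec:accel}

We fix a strip system $S$. In Sect.~\ref{sec:schemes}, we simplify runs that keep away from the walls. Sect.~\ref{sec:graph} turns this into a normal form for all runs, and Sect.~\ref{sec:width} describes how the normal form depends on the width.

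\subsection{Interior Runs and Schemes}
\label{sec:schemes}

A run is \emph{interior} if all its positions lie in $[1,N-1]$. Its transitions then form a walk in the graph of $\gI$-transitions on $Q$. For such a walk $\gamma$, let $d(\gamma)$, $w(\gamma)$, and $|\gamma|$ be its total effect, total weight, and length. A \emph{simple cycle} is a nonempty closed walk that repeats no state except at its ends, so it has length at most $s$.

We often use the following observation. If a power $c^k$ of a closed walk with $k \geq 1$ is executed from some position, then each of its positions lies between a position of the first and a position of the last iteration. Thus,
\begin{equation}
\label{eq:ends}
c^k \text{ is interior iff its first and its last iteration are interior.}
\end{equation}

\begin{definition}[Scheme]
A \emph{scheme} is an expression $\alpha_0 c_1^* \alpha_1 \cdots c_j^* \alpha_j$ over walks, where each $c_i$ is a simple cycle or a closed walk with effect $0$. Its \emph{size} is $\sum_i |\alpha_i| + \sum_i |c_i|$. Its \emph{instances} are the walks $\alpha_0 c_1^{k_1} \alpha_1 \cdots c_j^{k_j} \alpha_j$ with $k_i \in \NN$.
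\end{definition}

\begin{lemma}[Flattening]
\label{lem:flat}
There is a number $K = s^{O(1)}$ with $K \geq 2s^2$, depending only on $s$, with the following property. For every run whose positions lie in $[K+1,N-K-1]$, there is an interior run with the same first configuration, last configuration, and weight which is an instance of a scheme of size at most $K$.
\end{lemma}

\begin{proof}[Sketch]
Decompose the run into simple cycles and a short remainder. If there are many cycles in both directions, then we cancel them against each other and restore their weight with a closed walk of effect $0$. What remains moves essentially in one direction between its endpoints. \qed
\end{proof}

\subsection{The Accelerated Graph}
\label{sec:graph}

We use the following constants. The first four are polynomial in $s$, and $D$ is small.
\begin{gather*}
 T = 2sK+1, \qquad R = KT, \qquad Z_0 = s^2K+s+K,\\
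 Z = Z_0+2R, \qquad D = (2s^2)!
\end{gather*}
Let $\dist(x) = \min(x,N-x)$. A position $x$ is \emph{near} if $\dist(x) \leq Z$. If $N > 2Z$, then each near position belongs to exactly one wall.

\begin{definition}[Accelerated Graph]
An \emph{accelerated step} is an interior run $c^k$, where $k \geq 1$ and $c$ is a simple cycle with $d(c) \neq 0$. The nodes of the \emph{accelerated graph} $H_N$ are the configurations with near positions. Its edges are the single steps and the accelerated steps from a node to a node, with their weights.
\end{definition}

So $H_N$ has at most $s(2Z+2)$ nodes, whatever the width. It does not yet capture all runs.

\begin{example}
Add the transition $(q',\gI,-1,0,q)$ to Example~\ref{ex:strip}. Now a round may turn around at any position $y$, and then it has weight $y$. If a system allows only one such round, then the weight determines $y$, which need not be near. But with two such rounds, we can move the turning points in opposite directions until one of them is near.
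\end{example}

In general, one turning point suffices for the whole run.

\begin{definition}[Detour]
Let $N > 2Z$. A \emph{detour} is an interior run $c^k \beta\, c'^{k'}$ from a node of $H_N$ to a node of $H_N$, where $c^k$ and $c'^{k'}$ are accelerated steps and $|\beta| \leq R$. We require that $c$ moves away from the wall of the first node and that $c'$ moves towards the wall of the last node.
\end{definition}

\begin{theorem}[Normal Form]
\label{thm:normal}
We have $m \in W_S(N)$ iff there is a run of weight $m$ from $(q_0,0)$ to $(q_f,0)$ that consists of edges of $H_N$ and at most one detour.
\end{theorem}

\begin{proof}[Sketch]
Flatten all parts of a run that keep away from the walls. Among all exponents of the resulting schemes that give the same weight, take the lexicographically least ones. A transition from one long power to the next that happens far from the walls can be shifted in both directions. Two of them could be shifted together without changing the weight, which contradicts minimality. \qed
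\end{proof}

\begin{corollary}[Membership]
\label{cor:np}
Given $S$ and numbers $N,m$ in binary, deciding whether $m \in W_S(N)$ is in NP.
\end{corollary}

\subsection{Dependence on the Width}
\label{sec:width}

Every nonzero effect of a simple cycle divides $D$. So if we increase a large width by $D$, then $H_N$ keeps its edges and only their weights change. We write vectors $p \in \NN^2$ as $p=(p_1,p_0)$ and let $p(t) = p_1t+p_0$.

\begin{definition}[Pattern]
A \emph{pattern over} a finite set $\PP \subseteq \NN \times \NN_{\geq 1}$ is a tuple $(b,a,\delta,P)$ with $b,a,\delta \in \NN$ and $P \subseteq \PP$. A pair $(t,m) \in \NN^2$ \emph{matches} it if
\[
  m = b + at + \delta u + \sum_{p \in P} i_p\, p(t)
  \qquad \text{for some } u \in [0,t] \text{ and } i_p \in \NN .
\]
\end{definition}

Let $M = Z+R+s$. For $r \in [2,2M+2D]$, let $I_r = \NN$ if $r > 2M+D$, and $I_r = \{0\}$ otherwise. Then every width has the form $r+Dt$ with such an $r$ and $t \in I_r$.

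\begin{theorem}[Patterns]
\label{thm:patterns}
For each $r \in [2,2M+2D]$, there are a set $\PP$ of $s^{O(1)}$ vectors and a set of patterns over $\PP$ such that, for all $t \in I_r$,
\[
  m \in W_S(r+Dt) \qquad \text{iff} \qquad (t,m) \text{ matches one of these patterns.}
\]
All numbers in $\PP$ and in the patterns are small, and each $\delta$ is $0$ or divides $D^2$.
\end{theorem}

\begin{proof}[Sketch]
Each edge of $H_{r+Dt}$ has a weight $p(t)$. For each node, we keep only two simple cycles through it, namely those whose vectors have extremal slopes. These vectors form $\PP$. All other cycles need only be used a small number of times. The term $\delta u$ accounts for the position of the detour. \qed
\end{proof}

In Example~\ref{ex:strip}, the single pattern $(0,0,0,\{(D,r),(D,r+1)\})$ suffices. In general, there may be exponentially many patterns, and we never compute them. What matters is that they all share the same polynomially many vectors.

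\section{Deciding Inclusion}
\label{sec:decide}

\subsubsection*{Small Witnesses}
The bound in the following lemma does not depend on the number of patterns.

\begin{lemma}[Compression]
\label{lem:compress}
Let $C \geq 2$ and $1 \leq \Delta_0 \leq C$, and let $\PP \subseteq \NN \times \NN_{\geq 1}$ consist of $\ell$ vectors with entries at most $C$. Consider all patterns over $\PP$ with $b,a,\delta \leq C$ where $\delta$ is $0$ or divides $\Delta_0$. For every $(t,m) \in \NN^2$, there is a pair $(t',m')$ whose bit size is polynomial in $\ell$ and $\log C$ and which matches exactly the same of these patterns. If $t=0$, then $t'=0$.
\end{lemma}

\begin{proof}[Sketch]
If $m$ is at most quadratic in $t$, write $m = kt+l$ with $0 \leq l < t$. Then the carry from $l$ to $k$ in a match is bounded, so matching is a linear condition on $(t,k,l)$. For larger $m$, only the residues of $m$ modulo a few linear functions of $t$ matter, and they can be prescribed almost independently. In both cases, we obtain a system of linear constraints in few variables, and it has a solution of polynomial bit size. \qed
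\end{proof}

\begin{theorem}[Small Witnesses]
\label{thm:small}
Let $S$ and $S'$ be strip systems with at most $s$ states. For all $N \geq 2$ and $m \in \NN$, there are small numbers $N' \geq 2$ and $m'$ with
\[
  m \in W_S(N) \iff m' \in W_S(N') \quad \text{and} \quad m \in W_{S'}(N) \iff m' \in W_{S'}(N').
\]
\end{theorem}

\begin{proof}
The constants of Sect.~\ref{sec:accel} depend only on $s$. Write $N = r+Dt$ with $t \in I_r$ and apply Theorem~\ref{thm:patterns} to both systems. Lemma~\ref{lem:compress}, with the union of the two sets of vectors and $\Delta_0 = D^2$, yields small $t'$ and $m'$. We have $t' \in I_r$, so we can take $N' = r+Dt'$. \qed
\end{proof}

\subsubsection*{Nondeterministic Automata}
We can now prove our main result.

\begin{theorem}[Main Theorem]
\label{thm:main}
Universality, inclusion, and equivalence of nondeterministic three-way automata on unary pictures are $\PiP$-complete.
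\end{theorem}

\begin{proof}
Universality is a special case of the other two problems, and equivalence is a conjunction of two inclusions. So it suffices to prove the upper bound for inclusion and the lower bound for universality.

\emph{Upper bound.} Translate $A$ and $B$ into strip systems $S$ and $S'$ by Lemma~\ref{lem:translate}. By Theorem~\ref{thm:small}, we have $L(A) \not\subseteq L(B)$ iff there are small $N$ and $m$ with $m \in W_S(N) \setminus W_{S'}(N)$. We guess $N$ and $m$ in binary and check this with two queries to an NP oracle (Corollary~\ref{cor:np}).

\emph{Lower bound.} Validity of $\forall \vec{x}\, \exists \vec{y}.\ \varphi$, where $\varphi$ is a propositional formula in conjunctive normal form, is $\PiP$-complete \cite{Wra76}. Let $\varphi$ have $c$ clauses. Choose pairwise different primes of polynomial magnitude: a prime $\kappa_x$ for each universal variable $x$, and a prime $\kappa_e$ for each \emph{occurrence} $e$ of an existential literal in $\varphi$. The width $n$ encodes the assignment in which $x$ is true iff $\kappa_x$ divides $n$.

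We use two subroutines that start and end in column $1$ and need $O(\kappa)$ states. The first tests whether $\kappa$ divides $n$ by walking along the current row. The second, $\mathrm{down}(w/\kappa)$ for $0 \leq w \leq \kappa$, walks through the columns $1,\ldots,n$, moves down once in $w$ out of every $\kappa$ consecutive columns, and then returns. If $\kappa$ divides $n$, then it descends by exactly $wn/\kappa$ rows. It notices if a downward move hits the frame.

The automaton $A$ nondeterministically chooses one of three branches.
\begin{enumerate}
\item Accept if some $\kappa_e$ does not divide $n$.
\item Accept if $h \neq cn+1$. To test this, run $\mathrm{down}(1/1)$ $c$ times and then move down once more. We have $h = cn+1$ iff this last move is the first one that hits the frame.
\item For each existential variable in turn, guess its value. For each occurrence $e$ of the literal that this value makes true, either run $\mathrm{down}(1/\kappa_e)$ or do nothing. Afterwards, pick one literal from each clause in turn. If it is universal, check that it is true and run $\mathrm{down}(1/1)$. If it is an existential occurrence $e$, run $\mathrm{down}((\kappa_e-1)/\kappa_e)$. Finally, move down once, and accept if this is the first move that hits the frame.
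\end{enumerate}
This automaton has polynomial size. The first two branches accept all pictures except those where every $\kappa_e$ divides $n$ and $h = cn+1$. Consider the third branch on such a picture. Let $E_1$ be the set of occurrences used in its first phase, and let $E_2$ be the set of existential occurrences picked from the clauses. Before its last move, the branch attempts to descend by
\[
  n \cdot \Bigl(c + \sum_{e \in E_1} \frac{1}{\kappa_e} - \sum_{e \in E_2} \frac{1}{\kappa_e}\Bigr)
\]
rows. As the primes are pairwise different, this equals $cn$ iff $E_1 = E_2$. So the branch can accept iff the assignment encoded by $n$ extends to a model of $\varphi$. Every assignment of $\vec{x}$ is encoded by some $n$ that is divisible by all $\kappa_e$. Thus, $A$ is universal iff $\forall \vec{x}\, \exists \vec{y}.\ \varphi$ is valid. \qed
\end{proof}

\subsubsection*{Disjointness and Deterministic Automata}
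The second quantifier alternation is only needed to certify that a nondeterministic automaton rejects.

\begin{corollary}
\label{cor:conp}
On unary pictures, disjointness of nondeterministic three-way automata is coNP-complete. So are universality, inclusion, and equivalence of deterministic three-way automata.
\end{corollary}

\section{Related Work and Conclusion}
\label{sec:related}

We showed that universality, inclusion, and equivalence are decidable for nondeterministic three-way automata on unary pictures, and we determined their complexity. Each of the three restrictions of the model is needed. Decidability is lost with general alphabets \cite{IT80}, with upward moves \cite{BH67,KM04}, and with alternation \cite{Pet95}.

\subsubsection*{Related Work}
The closest results are those of Inoue and Takanami \cite{IT80}, who decided emptiness on unary pictures, and of Kinber \cite{Kin85}, who studied the arithmetic structure of the accepted sets and decided inclusion and equivalence for deterministic automata. Smith and Salomaa proved that emptiness is NP-complete for the nondeterministic unary model \cite{SS21}. Smith recently investigated the complexity of universality and related problems for restricted unary models \cite{Smi26}. The new part of Corollary~\ref{cor:conp} is its upper bounds. Its lower bounds are the usual encoding of assignments by residues, due to Stockmeyer and Meyer \cite{SM73}.

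Replacing runs by instances of schemes is the basis of flat acceleration \cite{BFLS05} and of the analysis of two-dimensional vector addition systems \cite{LS04,BFGHM15}. In our setting, the replacement must also preserve the weight. This is the reason for the closed walks of effect $0$ in Lemma~\ref{lem:flat} and for the detour in Theorem~\ref{thm:normal}. Lemma~\ref{lem:periods} is a variant of the normal form for Parikh images in fixed dimension by Kopczy\'nski and To \cite{KT10}. We need it with binary labels and polynomially many periods.

Patterns are formulas of Presburger arithmetic with multiplication by one parameter, which was studied by Bogart, Goodrick, and Woods \cite{BGW17} and by Mansutti and Starchak \cite{MS25}. Writing numbers in base $t$, as in Lemma~\ref{lem:compress}, is a technique from \cite{CLS12,BGW17}. We do not use the general results on this logic, since we need a bound that is independent of the size of the formula. Finally, fractions with prime denominators were used by Wojtczak to prove strong NP-hardness of rational subset sum \cite{Woj18}. The lower bound in Theorem~\ref{thm:main} combines this idea with the encoding of \cite{SM73}.

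A natural next question is the complexity for strip systems whose effects and weights are given in binary.

\appendix

\section{Auxiliary Lemmas}

We use two classical facts.
\begin{description}
\item[(F1)] If a system of linear inequalities with integer coefficients in $g$ variables has an integer solution, then it has one whose bit size is polynomial in $g$ and in the largest bit size of a coefficient. The bound does not depend on the number of inequalities \cite[Cor.~17.1b]{Sch86}.
\item[(F2)] If finitely many positive integers are at most $X$, then every multiple of their greatest common divisor that is at least $X^2$ is a combination of them with coefficients in $\NN$ \cite{Bra42}.
\end{description}

\begin{lemma}[Cycle Decomposition]
\label{lem:decomp}
In a directed multigraph with at most $V$ nodes, the edges of any walk can be partitioned into simple cycles and a walk $\sigma$ with $|\sigma| < V^2$ that has the same endpoints and visits the same nodes.
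\end{lemma}

\begin{proof}
Cut the walk at the first visit of each node. This gives at most $V$ pieces. Remove simple cycles from each piece until it repeats no node. Each piece keeps its endpoints and now has length less than $V$. \qed
\end{proof}

\begin{lemma}[Few Periods]
\label{lem:periods}
Let the edges of a directed multigraph with at most $V$ nodes be labeled by vectors in $\NN^2$ with entries at most $C_0 \geq 1$. Label walks by sums, and let $X = VC_0$. There is a set $\PP$ of at most $2V$ nonzero labels of simple cycles with the following property. For any two nodes, the labels of the walks from the first to the second form a union of sets $z + \sum_{p \in P} \NN p$, where $P \subseteq \PP$ and the entries of $z$ are at most $5X^5$.
\end{lemma}

\begin{proof}
Labels of simple cycles have entries at most $X$. For each node $v$, consider the nonzero labels of simple cycles through $v$. If there are any, choose $p_v$ and $p_v'$ among them with the least and the greatest slope. Let $\PP$ consist of all these vectors.

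Every nonzero label $y$ of a simple cycle through $v$ lies in the cone of $p_v$ and $p_v'$. So $\lambda y \in \NN p_v + \NN p_v'$ for some $\lambda \in [1,X^2]$. Indeed, take $\lambda = |\det(p_v,p_v')|$ if this is nonzero, and a nonzero entry of $p_v$ otherwise.

Decompose a given walk by Lemma~\ref{lem:decomp}, discard the cycles with label zero, and let $P$ contain $p_v$ and $p_v'$ for all visited nodes $v$. For each label $y$ of the remaining cycles, choose a node $v$ on one such cycle and reduce the number of cycles with label $y$ modulo the corresponding $\lambda$. The removed labels add up to an element of $\sum_{p \in P} \NN p$. Let $z$ be the total label of $\sigma$ and the remaining cycles. Its entries are at most $V^2C_0 + (X+1)^2X^3 \leq 5X^5$. Since $\sigma$ visits all nodes of the original walk, every element of $z + \sum_{p \in P} \NN p$ is the label of a walk with the same endpoints. \qed
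\end{proof}

Two vectors in $\NN^g$ are \emph{$(B,\Delta)$-alike} if they are congruent modulo $\Delta$ and satisfy the same linear inequalities whose coefficients and constant are integers of absolute value at most $B$.

\begin{lemma}[Small Representatives]
\label{lem:alike}
Every $x \in \NN^g$ is $(B,\Delta)$-alike to a vector whose bit size is polynomial in $g$, $\log B$, and $\log \Delta$.
\end{lemma}

\begin{proof}
Write $x = \rho + \Delta y$ with $\rho \in [0,\Delta-1]^g$. Being alike to $x$ is then a system of linear inequalities on $y \in \NN^g$, which contains each of the inequalities above or its negation. Apply (F1). \qed
\end{proof}

\begin{lemma}[Elimination]
\label{lem:elim}
Let $G$ be an integer $3 \times g$ matrix whose nonzero minors all divide $\Delta$. Let $f: \ZZ^3 \to \ZZ^3$ be an affine map with integer coefficients of absolute value at most $E$. There is a number $B$, polynomial in $g$, $E$, and $\Delta$, such that solvability of $Gy = f(x)$ with $y \in \NN^g$ is the same for $(B,\Delta)$-alike vectors $x$.
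\end{lemma}

\begin{proof}
Let $y$ be the lexicographically least solution for $x$, and let $J = \{i \mid y_i \geq \Delta\}$. Suppose that the columns in $J$ are linearly dependent. Then a minimal dependent subset yields an integer vector $\nu \neq 0$ with $G\nu = 0$ that is supported on $J$ and whose nonzero entries are $\pm 1$ or minors of $G$ up to sign. So $y+\nu$ and $y-\nu$ are both solutions, and one of them is smaller than $y$, a contradiction.

Now fix the entries of $y$ outside $J$, which are less than $\Delta$. Choose $|J|$ rows that form a nonsingular matrix with the columns in $J$, and let $e$ be its determinant. By Cramer's rule, each $e y_i$ with $i \in J$ is an affine function of $x$ with integer coefficients that are polynomial in $g$, $E$, and $\Delta$. The resulting vector is a solution iff these functions are divisible by $e$, have the right sign, and satisfy the remaining rows. All these conditions carry over to alike vectors. \qed
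\end{proof}

\section{Missing Proofs}

\subsubsection*{Proof of Lemma~\ref{lem:translate}}
The position of $S$ is the column of the head, and a first transition moves it from $0$ to $1$. We use two copies of the states of $A$, one for the rows $1,\ldots,h$ and one for the row $h+1$. The copy and the guard together determine the scanned symbol. Downward moves have weight $1$ and all other moves have weight $0$. A downward move from the first copy may enter either copy, and the second copy has no downward moves.

From an accepting state of the first copy, $S$ adds an arbitrary positive weight. From an accepting state of the second copy, it adds no weight. In both cases, it then walks to the left wall and enters $q_f$. As the row $h+1$ is reached after exactly $h$ downward moves, the runs of weight $h$ correspond to the accepting computations on $(h,n)$. No run to $q_f$ has weight $0$. \qed

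\subsubsection*{Proof of Lemma~\ref{lem:flat}}
First consider a closed walk $\gamma$, and decompose it into $\sigma$ and simple cycles by Lemma~\ref{lem:decomp}. Each cycle starts at a state of $\sigma$. Its \emph{type} consists of this state, its effect, and its weight. There are at most $6s^3$ types, and we replace all cycles of a type by one representative.

Let $c_+$ and $c_-$ be representatives with effects $e_+ > 0$ and $-e_- < 0$. Choose $i,j \in [1,s^2]$ with $d(\sigma)+i-j = 0$. Let $\zeta$ result from $\sigma^{e_+e_-}$ by inserting $e_-i$ copies of $c_+$ and $e_+j$ copies of $c_-$. Then $\zeta$ is closed, $d(\zeta)=0$, and $|\zeta| \leq 3s^4$. Put $g = \max(1,w(\zeta))$.

As long as possible, remove $ge_-$ copies of $c_+$ together with $ge_+$ copies of $c_-$. They have total effect $0$ and total weight $g \cdot (e_-w(c_+)+e_+w(c_-))$. If $w(\zeta)>0$, then we restore this weight by adding $e_-w(c_+)+e_+w(c_-)$ copies of $\zeta$. If $w(\zeta)=0$, then $w(c_+)=w(c_-)=0$ and there is nothing to restore.

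We do this for all pairs of types with opposite signs. Afterwards, all types of one sign have fewer than $3s^5$ copies. By symmetry, let this be the negative sign. Insert the copies of each representative and of each $\zeta$ into $\sigma$ as one power. The result $\gamma'$ has the same effect and weight as $\gamma$, and it is an instance of a scheme of size $O(s^{10})$.

Any infix of $\gamma'$ consists of transitions of $\sigma$, transitions of the $O(s^8)$ negative cycles, complete iterations with nonnegative effect, and at most two incomplete iterations. So its effect is at least $-K_0$, where $K_0 = O(s^{10})$. We choose $K_0 \geq 2s^2$ so that it also bounds the size of the scheme. Applying this to prefixes and suffixes shows that if $\gamma'$ leads from position $x$ to position $x'$, then all its positions lie in $[\min(x,x')-K_0, \max(x,x')+K_0]$.

An arbitrary walk is a concatenation of at most $s$ closed walks, separated by single transitions. To see this, cut it at the last visit of its first state and continue after the next transition. Replace each closed walk as above and let $K = s(K_0+1)$. The endpoints of the closed walks lie in $[K+1,N-K-1]$, so the new run is interior. \qed

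\subsubsection*{Proof of Theorem~\ref{thm:normal}}
The ``if'' direction is trivial. So is the converse for $N \leq 2Z$, where all positions are near. Let $N > 2Z$ and consider a run of weight $m$ from $(q_0,0)$ to $(q_f,0)$.

\emph{Blocks.} Apply Lemma~\ref{lem:flat} to every maximal subrun all of whose positions satisfy $\dist > K$. We call the resulting instances of schemes \emph{blocks}. Each block starts and ends at distance $K+1$ from a wall, and all transitions outside the blocks connect positions with $\dist \leq K+1$. Delete all cycles with effect $0$ and weight $0$ from the schemes.

Call a vector of exponents for all blocks \emph{feasible} if it turns each block into an interior run with unchanged endpoints and leaves the total weight unchanged. We pass to the lexicographically least feasible vector $\vec{k}$. Then there is no $\nu \neq 0$ such that $\vec{k}+\nu$ and $\vec{k}-\nu$ are both feasible.

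A power is \emph{long} if its exponent is at least $T$. The long powers with nonzero effect cut each block into possibly empty \emph{links}. Any two positions of a link differ by at most $R = KT$, since further iterations of a cycle with effect $0$ visit no new positions. A link is \emph{deep} if all its positions satisfy $\dist > Z_0$. As $Z_0 \geq K+1$, a deep link is neither the first nor the last link of its block.

\emph{At most one free item.} A \emph{free item} is a deep link or a long power with effect $0$. To each free item, we assign a change of exponents and the resulting change of weight.
\begin{itemize}
\item For a deep link between $c^k$ and $c'^{k'}$, add $d(c')$ to $k$ and subtract $d(c)$ from $k'$. This shifts the link by $d(c)d(c')$, and it moves no other link. The weight changes by $w(c)d(c')-w(c')d(c)$, whose absolute value is at most $2s^2 \leq K$.
\item For a long power with effect $0$, add $1$ to its exponent. No link moves, and the weight changes by a number in $[1,K]$.
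\end{itemize}
Suppose that there are two free items, with changes of exponents $\nu_1,\nu_2$ and changes of weight $\delta_1,\delta_2$. The vectors $\nu_1$ and $\nu_2$ are linearly independent, as their supports differ. Let $\nu = \nu_1$ if $\delta_1=0$, and $\nu = \delta_2\nu_1-\delta_1\nu_2$ otherwise. Then $\nu \neq 0$, and $\pm\nu$ preserves the total weight and the endpoints of all blocks.

The vector $\nu$ only affects long powers, and its entries have absolute value at most $2sK < T$. So the affected exponents remain positive. Only deep links are shifted, each by at most $s^2K$, so they keep a distance greater than $s$ from both walls. The first and the last iteration of a long power with nonzero effect are each either unchanged or adjacent to a shifted link. In both cases they are interior. By \eqref{eq:ends}, both $\vec{k}+\nu$ and $\vec{k}-\nu$ are feasible, a contradiction.

\emph{Conclusion.} All positions of a link that is not deep satisfy $\dist \leq Z_0+R$. Suppose that there is no deep link, or that the deep link has a position with $\dist \leq Z_0+R$. Then all positions of all links are near, and the run consists of edges of $H_N$.

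Otherwise, let $\beta$ be the deep link. It is the only free item, so it contains no long power, and hence $|\beta| \leq R$. All its positions satisfy $\dist > Z_0+R$, whereas the outer ends of the two adjacent powers satisfy $\dist \leq Z_0+R$. So the first power moves away from its wall and the second moves towards its wall. Together with $\beta$, they form a detour. The rest of the run consists of edges of $H_N$. \qed

\subsubsection*{Proof of Corollary~\ref{cor:np}}
We use Theorem~\ref{thm:normal}. An accelerated step or a detour is specified by walks of polynomial length and binary exponents, and by \eqref{eq:ends} it can be verified in polynomial time. The weight of an accelerated step $c^k$ between two given nodes is determined by $d(c)$ and $w(c)$. So polynomially many edges of $H_N$ suffice. After removing closed subwalks of weight $0$, a walk of weight $m$ in a graph with $V$ nodes has length at most $(m+1)V$. Hence we can guess the edges, the detour, and their multiplicities in binary. Then we check the total weight and Euler's degree and connectivity conditions. \qed

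\subsubsection*{Proof of Theorem~\ref{thm:patterns}}
First let $r > 2M+D$. We identify the nodes of $H_r$ and $H_{r+Dt}$ by shifting the positions near the right wall by $Dt$.

\emph{Edges.} Single steps and accelerated steps between nodes at the same wall stay within distance $Z+s$ of this wall, so they do not depend on $t$. By \eqref{eq:ends}, an accelerated step with cycle $c$ between given nodes at opposite walls exists iff $d(c)$ has the right sign, $d(c)$ divides the distance between the nodes, and the first and the last iteration avoid the walls next to them. As $d(c)$ divides $D$, this does not depend on $t$ either. The exponent of the step grows by $Dt/|d(c)|$. So all graphs $H_{r+Dt}$ have the same edges, and each edge has a small label $p \in \NN^2$ such that its weight is $p(t)$. Moreover, $p \neq 0$ implies $p_0 \geq 1$.

\emph{Detours.} Let $c^k\beta\,c'^{k'}$ be a detour at width $r$, and let $u+v=t$ with $u,v \in \NN$. We \emph{stretch} it by inserting $Du$ positions to the left and $Dv$ positions to the right of $\beta$. That is, $k$ grows by $Du/|d(c)|$ if the detour starts at the left wall, and by $Dv/|d(c)|$ otherwise. The exponent $k'$ grows in the same way, according to the wall where the detour ends. By \eqref{eq:ends}, the result is a detour at width $r+Dt$ between the same nodes.

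Conversely, we show by induction on $t$ that every detour at width $N = r+Dt$ arises in this way. Let $t \geq 1$, so that $N > 2(M+D)$. Then the first position $y$ of $\beta$ satisfies $y > M+D$ or $N-y > M+D$. By symmetry, assume the former. Decrease the width by $D$, shift $\beta$ to the left by $D$, and shorten the powers that start or end at the left wall accordingly. All positions of $\beta$ remain greater than $M-R = Z+s$. So the exponents remain positive, and $\beta$ and the iterations next to it avoid the left wall. Their distances from the right wall do not change. The two outermost iterations keep their distances from their own walls. By \eqref{eq:ends}, we obtain a detour at width $N-D$.

The stretched detour has weight $b_0 + a_L u + a_R v$, where $b_0$, $a_L$, and $a_R$ are small and
\[
  a_L - a_R = D \cdot \Bigl(\pm\frac{w(c)}{|d(c)|} \pm \frac{w(c')}{|d(c')|}\Bigr) = \frac{De}{|d(c)d(c')|}
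\]
for an integer $e$ with $|e| \leq 2s^2$. If $e \neq 0$, then $e$ divides $D$, and hence $a_L-a_R$ divides $D^2$. With $\delta = |a_L-a_R|$, the weights of all stretched versions are the numbers $b_0 + \min(a_L,a_R)\,t + \delta u$ for $u \in [0,t]$.

\emph{Patterns.} Apply Lemma~\ref{lem:periods} to the labeled graph $H_r$. This yields a set $\PP \subseteq \NN \times \NN_{\geq 1}$ of polynomially many small vectors. For walks from $(q_0,0)$ to $(q_f,0)$, each set $z + \sum_{p \in P}\NN p$ gives the pattern $(z_0,z_1,0,P)$. For a detour at width $r$, take any such set $(z,P)$ for the walks from $(q_0,0)$ to its first node and any such set $(z',P')$ for the walks from its last node to $(q_f,0)$. They give the pattern
\[
  (b_0+z_0+z_0',\ \min(a_L,a_R)+z_1+z_1',\ \delta,\ P \cup P').
\]
By Theorem~\ref{thm:normal}, these patterns describe $W_S(r+Dt)$.

If $r \leq 2M+D$, then only $t=0$ matters. We label each edge of weight $w$ by $(0,w)$, put $a_L=a_R=0$, and form the patterns in the same way. \qed

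\subsubsection*{Proof of Lemma~\ref{lem:compress}}
Call $p$ \emph{constant} if $p_1=0$. For every constant $p \in \PP$, we add the vector $(p_0,p_0)$ to $\PP$ and to every set $P$ that contains $p$. This does not affect matching, since $p_0(t+1)$ is a multiple of $p(t)=p_0$. It at most doubles the size of $\PP$, which we again call $\ell$.

Let $\Delta$ be the product of $\Delta_0$, all nonzero entries of vectors in $\PP$, and the absolute values of all nonzero determinants of two vectors in $\PP$. Then $\log \Delta$ is polynomial in $\ell$ and $\log C$. Below, ``alike'' means $(B,\Delta^2)$-alike, where $B$ is large enough for Lemma~\ref{lem:elim} and for all inequalities that we mention. A value of $B$ that is polynomial in $\ell$, $C$, and $\Delta$ suffices.

\medskip\noindent
\emph{Case 1: $m < 3C^2(t+1)^2$.} If $t=0$, then we keep $(t,m)$. Otherwise, write $m = kt+l$ with $l \in [0,t-1]$. Then
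\begin{equation}
\label{eq:side}
  t \geq 1, \qquad 0 \leq l < t, \qquad 0 \leq k \leq 12C^2t .
\end{equation}
Let $(t,k,l)$ be any triple that satisfies \eqref{eq:side}. We claim that $(t,kt+l)$ matches $(b,a,\delta,P)$ iff, for some $z \in [0,C(2+12C^2+\ell)]$, the system
\begin{equation}
\label{eq:system}
  u+v = t, \qquad
  \sum_{p \in P} i_p p_1 = k-a-z, \qquad
  \delta u + \sum_{p \in P} i_p p_0 = l+zt-b
\end{equation}
has a solution with $u,v,i_p \in \NN$.

Given a solution, add $t$ times the second equation to the third to obtain a match. Conversely, consider a match. We may assume $i_p \leq t$ for constant $p$, by trading $t+1$ copies of $p$ for one copy of $(p_0,p_0)$. Define $v$ and $z$ by the first two equations. Then the third equation holds. It gives $l+zt \geq 0$, and thus $z \geq 0$. By the second equation, the $i_p$ for nonconstant $p$ add up to at most $k$. Hence $zt \leq C + Ct + C(k+\ell t)$, which yields the bound on $z$ and proves the claim.

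The matrix of \eqref{eq:system} has the columns $(1,0,\delta)$, $(1,0,0)$, and $(0,p_1,p_0)$ for $p \in P$. Up to sign, its nonzero minors are among $1$, $\delta$, $p_0$, $p_1$, $\delta p_1$, and $\det(p,p')$. All of them divide $\Delta$. By Lemma~\ref{lem:alike}, there is a triple $(t',k',l')$ of polynomial bit size that is alike to $(t,k,l)$. It satisfies \eqref{eq:side}, and by Lemma~\ref{lem:elim} the same systems \eqref{eq:system} are solvable for both triples. So we can take $m' = k't'+l'$.

\medskip\noindent
\emph{Case 2: $m \geq 3C^2(t+1)^2$.} We have $1 \leq p(t) \leq C(t+1)$ and $b+at+\delta u \leq 2C(t+1)$. So no pattern with $P=\emptyset$ is matched. By (F2), a pattern with $P \neq \emptyset$ is matched iff
\begin{equation}
\label{eq:cong}
  m \equiv b+at+\delta u \pmod{g_P(t)} \qquad \text{for some } u \in [0,t],
\end{equation}
where $g_P(t) = \gcd\{p(t) \mid p \in P\}$. Note that
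\begin{equation}
\label{eq:det}
  p_1\,p'(t) - p_1'\,p(t) = \det(p,p') \qquad \text{for all } p,p' \in \NN^2 .
\end{equation}

Let $\Pi$ consist of $(0,1)$ and of the primitive integer vectors in the directions of the elements of $\PP$. For $\pi \in \Pi$, let $l_\pi$ be the remainder of $m$ modulo $\Delta\pi(t)$. In particular, $l_{(0,1)}$ is the remainder of $m$ modulo $\Delta$. By Lemma~\ref{lem:alike}, there is a vector $(t',(l'_\pi)_{\pi \in \Pi})$ of polynomial bit size that is alike to $(t,(l_\pi)_{\pi \in \Pi})$. Then $0 \leq l'_\pi < \Delta\pi(t')$ and $\min(t',\Delta) = \min(t,\Delta)$. In particular, $t=0$ implies $t'=0$.

For different $\pi,\pi' \in \Pi$, the determinant $\det(\pi,\pi')$ is a nonzero divisor of $\Delta$. By \eqref{eq:det}, $\gcd(\pi(t),\pi'(t))$ divides $\Delta$, and so it only depends on $t$ modulo $\Delta$. Hence the greatest common divisor of $\Delta\pi(t)$ and $\Delta\pi'(t)$ divides $\Delta^2$, and it is the same for $t'$. The numbers $l_\pi$ and $l_{\pi'}$ are congruent modulo this divisor, and thus so are $l'_\pi$ and $l'_{\pi'}$. By the Chinese remainder theorem, there is an $m' \geq 3C^2(t'+1)^2$ with
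\[
  m' \equiv l'_\pi \pmod{\Delta\pi(t')} \qquad \text{for all } \pi \in \Pi .
\]
The least such $m'$ is at most $3C^2(t'+1)^2 + \prod_{\pi \in \Pi} \Delta\pi(t')$, so it has polynomial bit size.

It remains to show that \eqref{eq:cong} holds for $(t,m)$ iff it holds for $(t',m')$. There are two possibilities.
\begin{itemize}
\item Suppose that $P$ contains two linearly independent vectors. Then $g_P(t)$ divides $\Delta$ by \eqref{eq:det}, so it only depends on $t$ modulo $\Delta$. Thus \eqref{eq:cong} only depends on $\min(t,\Delta)$ and on the residues of $t$ and $m$ modulo $\Delta$. These are the same for $(t',m')$.
\item Otherwise, $P$ consists of multiples of one $\pi \in \Pi$. It contains no constant vector, because of the vectors that we added at the beginning. So $\pi(t) \geq t+1$. Moreover, $g_P(t) = \lambda\pi(t)$ for a divisor $\lambda$ of $\Delta$ that does not depend on $t$. Hence \eqref{eq:cong} holds iff
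\[
  l_\pi + z\lambda\pi(t) - b - at \in \{0,\delta,2\delta,\ldots,t\delta\}
\]
for some $z \in \ZZ$, and any such $z$ satisfies $|z| \leq 2C+\Delta$. For each of these $z$, the condition consists of two linear inequalities in $(t,l_\pi)$ and, if $\delta \neq 0$, a congruence modulo $\delta$. So it is the same for $(t',l'_\pi)$. \qed
\end{itemize}

\subsubsection*{Proof of Corollary~\ref{cor:conp}}
By Lemma~\ref{lem:translate} and Theorem~\ref{thm:small}, two automata accept a common picture iff they accept one with small dimensions. By Corollary~\ref{cor:np}, this can be checked in NP. So disjointness is in coNP.

Now let $B$ be deterministic with $s$ states. We build a nondeterministic automaton $B'$ of polynomial size for the complement of $L(B)$. It simulates $B$ as long as $B$ has not accepted, and it accepts in three situations:
\begin{enumerate}
\item $B$ has no possible move.
\item $B$ is in the columns $0$ or $n+1$ at more than $2s$ moments, without a downward move in between.
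\item Starting from a guessed moment, $B$ returns to the same state and cell after at least one and at most $s$ steps.
\end{enumerate}
In the last two situations, $B$ repeats a configuration and never accepts. Conversely, an infinite computation eventually stays in one row. If it visits the outer columns infinitely often, then the second situation occurs. Otherwise, it eventually always scans the same symbol. Then its states become periodic with a period of at most $s$. The head stays within the picture, so it returns to the same cell after each period, and the third situation occurs. Hence $L(A) \subseteq L(B)$ iff $L(A)$ and $L(B')$ are disjoint. This gives the upper bounds for deterministic automata.

For the lower bounds, let $\varphi$ be a propositional formula in conjunctive normal form, and encode assignments by the width as in Theorem~\ref{thm:main}. A deterministic automaton of polynomial size can evaluate $\varphi$ clause by clause in the first row. If it accepts the widths that falsify $\varphi$, then it is universal iff $\varphi$ is unsatisfiable. If it accepts the widths that satisfy $\varphi$, then its language is disjoint from the set of all pictures iff $\varphi$ is unsatisfiable. \qed

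\end{document}
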